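\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of the sphere bound for two-batch liar games\\
on a general bounded channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-batch R\'enyi-Ulam liar game, Paul asks $q$ $t$-ary questions
in two off-line batches, and Carole's string of lies must belong to a
fixed channel $C$ whose longest strings have length $k$. Ellis and Nyman
proved that, for a range of batch sizes, the threshold size of the
search space is asymptotic to $t^{q+k}/(E_k(C)\binom qk)$ in both the
original and the pathological variant, where $E_k(C)$ counts the strings
of length $k$ in $C$. We give a short proof of their theorem. The number
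of ways to apply or to undo a lie string is a subsequence count, so one
concentration estimate gives the volume bounds for both players. One
pigeonhole lemma gives Paul's second batch over any alphabet. The
argument also yields smaller error terms and a wider range of batch
sizes.
\end{abstract}

\section{Introduction}

In the liar game of R\'enyi \cite{R61} and Ulam \cite{U76}, Carole hides
an element of $[n]:=\{1,\ldots,n\}$, and Paul tries to find it with $q$
Yes-No questions, although up to $k$ of the answers may be false.
Berlekamp \cite{B68} studied the same problem as coding with noiseless
feedback. Pelc \cite{P87} solved the case $k=1$, and Spencer \cite{S92}
solved the game for fixed $k$ and large $q$. The largest $n$ for which
Paul wins is then asymptotic to the sphere bound $2^q/\binom qk$.

Paul needs very little adaptivity to reach such a bound. Dumitriu and
Spencer \cite{DS05} showed that two batches of questions suffice when the
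questions are $t$-ary and only prescribed types of lies are allowed.
Weighted lies were treated by Ahlswede, Cicalese, and Deppe \cite{ACD08},
and by the same authors with Vaccaro \cite{ACDV09}. In the pathological
variant \cite{EY04,EPY05}, Paul tries instead to keep some element from
being eliminated. Ellis and Nyman \cite{EN09} found the two-batch
threshold in both variants when Carole's lies are governed by an arbitrary
finite set of lie strings. Later work of Vorobyev, Lebedev, Lebedev, and
Deppe \cite{VLLD23} describes optimal two-batch strategies against one
lie. We know of no second proof of the general theorem of \cite{EN09}.

This paper gives a much shorter proof, based on two changes. First,
\cite{EN09} cuts each batch into sections, controls the letter frequencies
in each section, and estimates from these the number of ways to place a
lie string. That number is exactly the number of occurrences of a
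pattern as a subsequence, and we apply concentration to it directly. The
sections disappear, along with their parameters and the asymptotic
analysis they require. Second, \cite{EN09} builds the second batch from
Varshamov codes over prime-power alphabets, which are moved to the given
alphabet, separated by prefixes, and cleared of unbalanced balls. We
replace these steps by one lemma that centers disjoint balls of unequal
radii at points of \emph{any} sufficiently large set.

The outline of the strategies is not new. Paul's plan of sending equal
blocks of elements to first-batch addresses, and then filling the gaps in a
ball packing with single points, follows \cite{DS05,EN09}. The reserve
elements in the pathological variant, and Carole's separate treatment of
atypical responses, come from \cite{EN09}. Our packing lemma combines
Gilbert's greedy deletion \cite{G52} with the power-sum checks of BCH codes;
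see \cite{YD04} and \cite[Section~3]{Y26} for such checks over general
alphabets. Subsequence counts in random strings are themselves well studied
\cite{FSV06}. Beyond elementary algebra, the proof uses only McDiarmid's
inequality and Bertrand's postulate.

The main result is stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proof}. Section~\ref{sec:remarks} contains concluding
remarks, and Table~\ref{tab:notation} collects the notation.

\section{Definitions and main result}

Fix $t\ge2$ and let $T:=\{0,\ldots,t-1\}$. A \emph{lie} is a pair
$(a,b)\in T\times T$ with $a\ne b$, where $a$ is the truth and $b$ the
answer. A \emph{lie string} is a finite sequence
$u=(a_1,b_1)\cdots(a_j,b_j)$ of lies. We write $|u|:=j$,
$a(u):=a_1\cdots a_j$, and $b(u):=b_1\cdots b_j$. The empty string is
$\epsilon$, and $uv$ denotes concatenation. A \emph{channel of order $k$}
is a set $C$ of lie strings whose greatest length is $k$, and $E_i(C)$ is
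the number of its strings of length $i$. For $x,x'\in T^m$, let
$\lambda(x,x')$ list, from left to right, the pairs $(x_i,x'_i)$ with
$x_i\ne x'_i$. Its length is the Hamming distance $d(x,x')$.

A question is a partition of $[n]$ into $t$ labeled parts, possibly empty.
Asking a batch of $m$ questions therefore amounts to giving each $y\in[n]$
an \emph{address} in $T^m$, namely its string of truthful answers.

\begin{defn}
Let $q=q_1+q_2$. Paul gives each $y\in[n]$ an address $w_y\in T^{q_1}$, and
Carole responds with $w'\in T^{q_1}$. Paul then gives each $y$ an address
$z_y=z_y(w')\in T^{q_2}$, and Carole responds with $z'\in T^{q_2}$. The
element $y$ \emph{survives} if $\lambda(w_y,w')\lambda(z_y,z')\in C$. Paul
wins the \emph{original} game, or $(n,q_1,q_2,C)$-game, if at most one
element survives. He wins the \emph{pathological} game, or
$(n,q_1,q_2,C)^*$-game, if at least one survives. Otherwise Carole wins.
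\end{defn}

\begin{defn}
The channel $C$ is \emph{non-degenerate for the original variant} if for
every $c\in T$ there is $u\in C$ such that $a(u)$ has no letter other than
$c$. It is \emph{non-degenerate for the pathological variant} if the same
holds with $b(u)$ in place of $a(u)$. Both conditions hold when
$\epsilon\in C$.
\end{defn}

\subsection{The main result}\label{sec:main}

Let $C$ have order $k\ge1$, and put
\[
V:=E_k(C)\binom qk t^{-k},\qquad
n_0:=\frac{t^q}{V}=\frac{t^{q+k}}{E_k(C)\binom qk},\qquad
\delta:=\sqrt{\frac{(k+1)\ln q}{q}}.
\]
All constants, including those implied by $O(\cdot)$ and by ``$q$ large,''
depend only on $t$ and $k$.

\begin{thm}\label{thm:Paul}
There are constants $c_1,c_2>0$ such that the following hold whenever $q$
is large and $(k+1)\log_t q\le q_2\le c_1q^{k/(2k-1)}$.
\begin{enumerate}
\item[(a)] If $n\le(1-c_2\delta)n_0$, then Paul can win the
$(n,q_1,q_2,C)$-game.
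\item[(b)] If $C$ is non-degenerate for the pathological variant and
$n\ge(1+c_2\delta)n_0$, then Paul can win the $(n,q_1,q_2,C)^*$-game.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:Carole}
There is a constant $c_3>0$ such that the following hold for large $q$ and
every split $q=q_1+q_2$.
\begin{enumerate}
\item[(a)] If $C$ is non-degenerate for the original variant and
$n\ge(1+c_3\min(q_1,q_2)/q+c_3\delta)n_0$, then Carole can win the
$(n,q_1,q_2,C)$-game.
\item[(b)] If $n\le(1-c_3\delta)n_0$, then Carole can win the
$(n,q_1,q_2,C)^*$-game.
\end{enumerate}
\end{thm}

These statements contain the two theorems of \cite[Section~2.1]{EN09}.
In the four parts, taken in order, those theorems have
\[
\frac{\sqrt{\ln q}}{q_2^{1/3}},\qquad
\frac{\sqrt{\ln q}}{q^{1/3}},\qquad
\frac{\sqrt{\ln q}}{\max(q_1,q_2)^{1/3}},\qquad
\frac{\sqrt{\ln q}}{q^{1/3}}
\]
in place of $\delta$, and each of these exceeds $\delta$ for large $q$.
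They also assume more. With $f(q)\to\infty$, they require
$q_2\ge(\ln q)^{3/2}f(q)$ for Paul, and
$\max(q_1,q_2)\gg\min(q_1,q_2)\ge(\ln q)^{3/2}f(q)$ for Carole in the
original variant. The case $k=0$ is trivial: then $C=\{\epsilon\}$ and
$n_0=t^q$, and Paul wins the original game exactly when $n\le n_0$ and the
pathological game exactly when $n\ge n_0$.

\subsection{Shadows and response sets}

After Carole's first response $w'$, the element $y$ has lie string
$u_y:=\lambda(w_y,w')$ and at most $r_y:=k-|u_y|$ lies to spare. Its
\emph{shadow} is the set
\[
B_y:=\{z'\in T^{q_2}:u_y\lambda(z_y,z')\in C\}
\]
of second responses that it survives. The shadow lies in the Hamming ball of
radius $r_y$ about $z_y$. From this position, Paul wins the original game if
he makes the shadows pairwise disjoint, and the pathological game if he makes
them cover $T^{q_2}$.

For a fixed strategy of Paul, the \emph{response set} $R_y\subseteq T^q$
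consists of all the responses $w'z'$ that $y$ survives. The strategy wins
the original game exactly when the response sets are pairwise disjoint, and
the pathological game exactly when they cover $T^q$.

\begin{table}[ht]
\caption{Principal notation}\label{tab:notation}
\centering
\smallskip
\begin{tabular}{ll}
\hline
$w_y,\ z_y$; $w',\ z'$ & the two addresses of $y$; Carole's two responses\\
$\lambda(x,x')$ & lie string produced by truth $x$ and response $x'$\\
$a(u),\ b(u)$ & strings of truths and of answers in the lie string $u$\\
$B_y,\ R_y$ & shadow and response set of $y$\\
$N_s(x)$ & number of occurrences of $s$ as a subsequence of $x$\\
$\mu_m^\pm(j)$ & bounds on $N_s(x)$ for balanced $x\in T^m$ and $s\in T^j$\\
$V,\ V^\pm$ & leading volume term, and its upper and lower versions\\
\hline
\end{tabular}
\end{table}

\section{Proof of the main result}\label{sec:proof}

We first show that nearly all strings contain each short pattern about the
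expected number of times. Section~\ref{sec:count} turns this into a volume
estimate, and Section~\ref{sec:pack} proves the packing lemma. The strategies
for Paul and Carole follow in Sections~\ref{sec:Paul} and~\ref{sec:Carole}.
Throughout, $q$ is large. We use repeatedly that a Hamming ball of radius $r$
in $T^m$, $m\ge1$, has at most $(tm)^r$ points: each point is reached by
choosing a position and a letter $r$ times.

For $s\in T^j$ and $x\in T^m$, let $N_s(x)$ be the number of tuples
$i_1<\cdots<i_j$ with $x_{i_1}\cdots x_{i_j}=s$. Thus $N_\epsilon(x)=1$. Put
\[
\mu_m^\pm(j):=\max\Big\{0,\ \binom mj t^{-j}\pm\delta q^j\Big\}.
\]

\begin{defn}
Let $0\le m\le q$. A string $x\in T^m$ is \emph{balanced} if
$\mu_m^-(j)\le N_s(x)\le\mu_m^+(j)$ for all $0\le j\le k$ and $s\in T^j$. It
is \emph{safe} if every string within distance $k$ of $x$, including $x$,
is balanced.
\end{defn}

The tolerance is measured against $q$ and not against $m$. This is why the
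next lemma holds for batches of every length.

\begin{lem}\label{lem:safe}
For $0\le m\le q$, at most $q^{-k-1}t^m$ strings of $T^m$ are unsafe.
\end{lem}

\begin{proof}
The empty string is safe, so let $m\ge1$. McDiarmid's inequality \cite{M89}
states that if a function $F$ of $m$ independent random variables changes by
at most $L$ when any one variable is changed, then
$\Pr(|F-\mathbb EF|\ge h)\le2\exp(-2h^2/(mL^2))$ for all $h>0$.

Take $x\in T^m$ uniformly at random, and $s\in T^j$ with $1\le j\le k$. The
mean of $N_s(x)$ is $\binom mjt^{-j}$, and changing one letter changes
$N_s(x)$ by at most $q^{j-1}$. Hence $N_s(x)$ differs from its mean by more
than $\delta q^j$ with probability at most
$2\exp(-2\delta^2q)=2q^{-2k-2}$. There are at most $2t^k$ patterns $s$, and
at most $(tq)^k$ strings lie within distance $k$ of a given unbalanced
string. So the proportion of unsafe strings is at most
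$4t^{2k}q^{-k-2}\le q^{-k-1}$.
\end{proof}

\subsection{Counting lie strings}\label{sec:count}

Given a lie string $u$ and one of $x,x'$, choosing the other so that
$\lambda(x,x')=u$ is the same as choosing the positions of the lies. These
positions must spell $a(u)$ in $x$, or $b(u)$ in $x'$. Therefore
\begin{equation}\label{eq:count}
|\{x':\lambda(x,x')=u\}|=N_{a(u)}(x),\qquad
|\{x:\lambda(x,x')=u\}|=N_{b(u)}(x').
\end{equation}
A string of length $m\ge tk$ contains some letter at least $k$ times. So
\eqref{eq:count} gives the following for such $m$.
\begin{quote}
(ND)\quad If $C$ is non-degenerate for the original variant, then for every
$x\in T^m$ there is $x'$ with $\lambda(x,x')\in C$. If $C$ is non-degenerate
for the pathological variant, then for every $x'\in T^m$ there is $x$ with
$\lambda(x,x')\in C$.
\end{quote}

Next we sum over all ways to divide a string of $C$ between the two batches:
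\[
V^\pm:=\sum_{(u,v):\,uv\in C}\mu^\pm_{q_1}(|u|)\,\mu^\pm_{q_2}(|v|).
\]
By the identity $\sum_j\binom{q_1}j\binom{q_2}{i-j}=\binom qi$, a string of
length $i$ in $C$ contributes $\binom qit^{-i}+O(\delta q^i)$. Since
$V=\Theta(q^k)$ and $1/q\le\delta$, every split of $q$ satisfies
\begin{equation}\label{eq:volume}
V^\pm=(1+O(\delta))V.
\end{equation}

\subsection{A Varshamov-type bound for balls of unequal radii}\label{sec:pack}

\begin{lem}\label{lem:pack}
Let $m\ge t$, let $G\subseteq T^m$, and let $(r_y)_{y\in Y}$ be a finite
family of positive integers with
\[
\sum_{y\in Y}(4tm)^{2r_y-1}\le|G|.
\]
Then there are centers $z_y\in G$ such that the balls of radius $r_y$ about
$z_y$ are pairwise disjoint.
\end{lem}

\begin{proof}
We use induction on $|Y|$, the empty case being trivial. Let $r$ be the
largest radius, let $Y':=\{y:r_y=r\}$, and let $K:=(4tm)^{2r-1}$. By
Bertrand's postulate there is a prime $p$ with $m<p\le2m$. Color each
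$z\in T^m$ by the residues
\[
\sum_{i=1}^m z_i \bmod 2rt,\qquad
\sum_{i=1}^m i^hz_i \bmod p\quad(1\le h\le2r-1).
\]
There are at most $2rt(2m)^{2r-1}\le K$ colors.

Suppose two strings of the same color differ in at most $2r$ positions, and
let $e\in\mathbb Z^m$ be their difference. Then $|\sum_ie_i|<2rt$, so
$\sum_ie_i=0$. Thus $\sum_ii^he_i\equiv0\pmod p$ for $0\le h\le2r-1$. The
positions are distinct modulo $p$, so the Vandermonde determinant on the
support of $e$ forces $e\equiv0\pmod p$. As $|e_i|<t<p$, we get $e=0$.
Distinct strings of one color are therefore more than $2r$ apart.

Since $|G|\ge|Y'|K$, some color occurs at least $|Y'|$ times in $G$. Use
distinct strings of $G$ of that color as the centers for $Y'$. Then delete
from $G$ all strings within distance $2r-1$ of these centers. At most $|Y'|K$
strings are deleted, so induction provides centers for $Y\setminus Y'$ in
what remains. Their balls have radius at most $r-1$, and so they miss the
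balls already placed.
\end{proof}

\subsection{Winning strategies for Paul}\label{sec:Paul}

One construction of the second batch serves both variants.

\begin{lem}\label{lem:second}
There is a constant $0<c_1\le1/2$ with the following property. Let
$t\le q_2\le c_1q^{k/(2k-1)}$. Suppose every string of $T^{q_1}$ is the
address of exactly $\alpha\le2t^{q_2}/V$ elements, and Carole's response
$w'$ is balanced. Then Paul can make the shadows pairwise disjoint if
$\alpha V^+\le t^{q_2}$, and he can make them cover $T^{q_2}$ if
$\alpha V^-\ge t^{q_2}$.
\end{lem}

\begin{proof}
Write $m:=q_2$. For $1\le i\le k$, at most $\alpha(tq)^{k-i}=O(t^mq^{-i})$
elements have $r_y=i$. Also $m^{2i-1}\le c_1q^i$, because
$k/(2k-1)\le i/(2i-1)$. Hence
\[
\sum_{y:\,r_y\ge1}(4tm)^{2r_y-1}
=O\Big(t^m\sum_{i=1}^k\frac{m^{2i-1}}{q^i}\Big)=O(c_1t^m),
\]
where the implied constants do not depend on $c_1$. Choose $c_1$ so that
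this is at most $t^m/2$. By Lemma~\ref{lem:safe}, at least half of the
strings of $T^m$ are balanced. Lemma~\ref{lem:pack}, applied to the set of
balanced strings, gives the elements with $r_y\ge1$ balanced addresses and
pairwise disjoint shadows.

Call $y$ a \emph{singleton} if $r_y=0$ and $u_y\in C$; its shadow is
$\{z_y\}$. Every remaining element has an empty shadow and may be placed
anywhere. Wherever the singletons go, \eqref{eq:count} shows that the total
size of the shadows is
\[
S:=\sum_y|B_y|=\sum_{(u,v):\,uv\in C}\ \sum_{y:\,u_y=u}N_{a(v)}(z_y).
\]
By \eqref{eq:count} again, the inner sum has $\alpha N_{b(u)}(w')$ terms,
and $w'$ is balanced. Each term lies between $\mu_m^-(|v|)$ and
$\mu_m^+(|v|)$, since either $v=\epsilon$, or $r_y\ge1$ and $z_y$ is
balanced. Therefore $\alpha V^-\le S\le\alpha V^+$.

Paul now puts the singletons one at a time on points not yet covered. If no
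such point is left, he places the rest anywhere. When $S\le t^m$, every
singleton finds an uncovered point, so the shadows are disjoint. When
$S\ge t^m$, every point ends up covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Paul}]
Take $c_1$ from Lemma~\ref{lem:second}. Let
$\alpha:=\lfloor t^{q_2}/V^+\rfloor$ in part (a), and
$\alpha:=\lceil t^{q_2}/V^-\rceil$ in part (b). Since $t^{q_2}\ge q^{k+1}$,
rounding changes these quotients by a factor $1+O(1/q)$. So in both cases
\eqref{eq:volume} gives
\[
\alpha t^{q_1}=(1+O(\delta))n_0,
\]
and in particular $\alpha\le2t^{q_2}/V$.

(a) Paul uses only safe first addresses, giving each to at most $\alpha$
elements. By Lemma~\ref{lem:safe}, this is possible whenever $n$ is at most
$(1-q^{-k-1})\alpha t^{q_1}=(1+O(\delta))n_0$. If $w'$ is unbalanced, it is
more than $k$ away from every safe address, and no element survives. If $w'$
is balanced, Paul adds imaginary elements until every address has exactly
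$\alpha$, and he uses Lemma~\ref{lem:second} to make the shadows disjoint.

(b) Paul gives every first address to $\alpha$ \emph{ordinary} elements, and
every unsafe address to a further $t^{q_2}$ \emph{reserve} elements. This
takes at most $\alpha t^{q_1}+q^{-k-1}t^q=(1+O(\delta))n_0$ elements, and any
others are placed arbitrarily. If $w'$ is balanced, he uses
Lemma~\ref{lem:second} to cover $T^{q_2}$ with the shadows of the ordinary
elements. Suppose $w'$ is unbalanced. Since $q_1\ge q/2\ge tk$, (ND) gives
an address $w$ with $\lambda(w,w')\in C$. It is within distance $k$ of $w'$,
so it is unsafe. Paul gives its $t^{q_2}$ reserves distinct second addresses,
and the one with $z_y=z'$ survives.

Both parts follow on taking $c_2$ larger than the implied constants.
\end{proof}

\subsection{Winning conditions for Carole}\label{sec:Carole}

\begin{proof}[Proof of Theorem~\ref{thm:Carole}]
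The game is finite with perfect information, so it suffices to bound $n$ when
Paul has a winning strategy. Fix such a strategy. Call a response $w'z'$
\emph{regular} if both $w'$ and $z'$ are safe. By Lemma~\ref{lem:safe}, at
most $2q^{-k-1}t^q=O(n_0/q)$ responses are irregular.

(a) The sets $R_y$ are disjoint, so only $O(n_0/q)$ of them contain an
irregular response. Let $y$ be any other element, and let
$m:=\max(q_1,q_2)\ge q/2$. We count responses that lie about $y$ only in the
longer batch. Put $x:=w_y$ if $q_1\ge q_2$, and $x:=z_y(w_y)$ otherwise. Each
$x'\in T^m$ with $\lambda(x,x')\in C$ gives a different member of $R_y$,
namely $x'z_y(x')$ in the first case and $w_yx'$ in the second. By (ND) there
is at least one such $x'$. It is safe and within distance $k$ of $x$, so $x$
is balanced. Now \eqref{eq:count} gives
\[
|R_y|\ge E_k(C)\,\mu_m^-(k)=(1+O(\delta))(m/q)^kV.
\]
These disjoint sets lie in $T^q$, and $(q/m)^k=1+O(\min(q_1,q_2)/q)$. Hence
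\[
n\le(1+O(\delta))(q/m)^kn_0+O(n_0/q)
=\big(1+O(\min(q_1,q_2)/q+\delta)\big)n_0.
\]

(b) We claim that each $R_y$ contains at most $V^+$ regular responses. If
$w'z'\in R_y$ is regular, then $w_y$ and $z_y(w')$ are within distance $k$ of
safe strings, so both are balanced. Sort these responses by the pair
$u=\lambda(w_y,w')$, $v=\lambda(z_y(w'),z')$, which satisfies $uv\in C$. By
\eqref{eq:count}, a given pair allows at most $\mu_{q_1}^+(|u|)$ choices of
$w'$, and for each of them at most $\mu_{q_2}^+(|v|)$ choices of $z'$.
Summing over the pairs proves the claim. The sets $R_y$ cover every regular
response, so \eqref{eq:volume} gives
\[
n\ge(1-2q^{-k-1})\,t^q/V^+=(1+O(\delta))n_0.
\]

Both parts follow on taking $c_3$ larger than the implied constants.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The restrictions on Paul's second batch play separate roles. The lower bound
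on $q_2$ keeps the block size $\alpha$ large enough to be rounded, and it
ensures $q_2\ge t$. The upper bound lets Lemma~\ref{lem:pack} accommodate the
$O(t^{q_2}q^{-k})$ elements that have no lie after the first batch, at a cost
of $O(q_2^{2k-1})$ each. This is the source of the exponent $k/(2k-1)$. The
channel enters only through \eqref{eq:volume}, (ND), and the bound $k$ on the
length of its strings, so no classification of its suffixes is needed.

Two differences from \cite{EN09} should be noted. The parameters chosen in
that paper's proof of Paul's pathological bound give an error of order
$\sqrt{\ln q}/q_2^{1/3}$, while its statement has the smaller
$\sqrt{\ln q}/q^{1/3}$. Theorem~\ref{thm:Paul}(b) establishes the bound as
stated. On the other hand, the argument in \cite{EN09} for Carole's
pathological bound also applies when Paul is fully adaptive. That extension is
not part of the theorem, and we do not prove it here.

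\end{document}
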